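# Minimax Estimation of the Drift Function of a Differential Equation Driven by Fractional Brownian Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for estimating, at a point, the drift of a $d$-dimensional differential equation with additive fractional Brownian noise from one trajectory on $[0,T]$. For every Hurst index $H\in(0,1)$ and contractive drifts of Hölder regularity $\beta$, the rate is
$$T^{-\beta/(2\beta+d-2+1/H)}+T^{-(1-H)}.$$
The lower bound holds for all $\beta\ge1$. The upper bound holds for all $\beta\geq1$ if $d=1$, and for $\beta>d/2+(1-\frac1{2H})_+$ if $d\ge2$. The estimator is a function of the observed path and involves no Skorokhod integral. Its analysis rests on a duality between fractional derivatives and Wiener integrals, which takes the place of the Markov property.

**Keywords:** fractional Brownian motion; nonparametric drift estimation; minimax rate; fractional calculus.

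## 1 Introduction

Systems subject to random forcing with memory are commonly modelled by the equation
$$dX_t=b(X_t)\,dt+dB_t,\qquad X_0=0,\tag{1.1}$$
where $B$ is a fractional Brownian motion (fBM) in $\mathbb R^d$ with Hurst index $H$. The force field $b$ is seldom known. A basic question is how accurately it can be recovered from a long trajectory when no parametric form is assumed.

For $H=1/2$ the answer is classical: a drift of regularity $\beta$ can be estimated at rate $T^{-\beta/(2\beta+d)}$ and no faster [10, 20, 21]. For $H\neq1/2$, most of the theory is parametric. It includes local asymptotic normality [7, 17], and we refer to [2, 4] for recent work. The nonparametric problem was studied by Saussereau [19], who obtained deviation bounds and consistency for kernel estimators. Comte and Marie [8] proved consistency and a rate of convergence for a Nadaraya–Watson estimator when $d=1$ and $H>1/2$, and later considered independent copies of the path [9]. Their estimators rely on Skorokhod integrals, which cannot be evaluated directly from the data because they depend on $b$. Rates for the related problem of estimating the invariant density are given in [3]. To our knowledge, the minimax rate for the drift has not been identified for any $H\ne1/2$, even when $d=1$.

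In this paper we identify it for every $H$. More precisely, put
$$\kappa=1-\frac1{2H}.$$
We show that an average of $b$ over a ball of radius $h$ can be estimated with mean squared error of order $h^{2\kappa-d}/T$, up to an error of size $T^{H-1}$ that does not depend on the ball. Both terms are unavoidable. Rough noise therefore makes the problem harder than in the Brownian case. Persistent noise makes the shape of $b$ easier to estimate and its level harder. The exponent $\kappa$ is familiar from regularization by noise [6], and a term like $T^{H-1}$ occurs in random design regression with long memory errors [24].

The main obstacle is that the noise is correlated with the past of $X$. Fractional differentiation whitens the noise, as in [15], but the drift then enters through its values along the whole past trajectory. Our starting point is an idea of Alonso-Martin, Boedihardjo and Papavasiliou [1, Section 4]. To study subsampled multiscale data without a generator, they bound the inverse covariance matrix of fractional Gaussian noise by pairing a fractional integral with a fractional derivative and applying the Cauchy–Schwarz inequality. We apply this duality to spatial translates of the trajectory, to bound from below the information that the whitened data carry about a local average of $b$. For $H\le1/2$ the test functions come from subsampling the path, at a mesh dictated by $h$. We then construct the estimator by a linear feedback rule, in the spirit of online debiasing [11] and approachability [5].

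## 2 Preliminaries

We write $a=H-1/2$, so that $\kappa=a/H$, and we fix a point $x\in\mathbb R^d$. Constants $c,C>0$ may change from line to line. They never depend on $T$, on the bandwidth $h$, or on the choice of $b$ within its class. Hölder norms include the supremum norm.

**Definition 2.1.** Let $W$ be a two-sided Brownian motion in $\mathbb R^d$ with $W_0=0$. The **fractional Brownian motion** in (1.1) is
$$B_t=\frac1{\Gamma(1+a)}\int_{\mathbb R}\big[(t-r)_+^a-(-r)_+^a\big]\,dW_r .$$

This is a constant multiple of standard fBM, and any other multiple is obtained by rescaling space. Let $\mathcal F_t$ be generated by the increments of $W$ before time $t$. We write $\mathbb E_t$ and $\mathbb P_t$ for conditioning on $\mathcal F_t$.

For $u\ge0$ put $B^{(u)}=\mathbb E_uB$. If $t>u$, then $B_t-B^{(u)}_t$ is independent of $\mathcal F_u$ and has covariance $c(t-u)^{2H}I_d$. The path $B^{(u)}$ is smooth on $(u,\infty)$, and
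$$\|\partial_t^jB^{(u)}_t\|_{L^2}\le C(t-u)^{H-j},\qquad j=1,2.\tag{2.1}$$

**Definition 2.2.** Fix $\beta\ge1$ and $0<\lambda<L$, and let $l$ be the largest integer strictly below $\beta$. Consider the $L$-Lipschitz maps $b:\mathbb R^d\to\mathbb R^d$ with $|b(0)|\le L$, whose partial derivatives of orders $1,\dots,l$ are bounded by $L$, and whose derivatives of order $l$ are $(\beta-l)$-Hölder with constant $L$. Such a map belongs to the **dissipative class** $\mathcal B_{\rm dis}$ if
$$z\cdot b(z)\le L|z|-\lambda|z|^2\quad\text{for all }z,$$
and to the **contractive class** $\mathcal B_{\rm con}\subset\mathcal B_{\rm dis}$ if
$$(z-z')\cdot(b(z)-b(z'))\le-\lambda|z-z'|^2\quad\text{for all }z,z'.$$
We set $\mathcal B=\mathcal B_{\rm dis}$ when $H\ge1/2$ and $\mathcal B=\mathcal B_{\rm con}$ when $H<1/2$.

Contractivity is the usual assumption in this area [8, 17, 19]. The dissipative class also allows several stable equilibria.

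**Definition 2.3.** Let $f$ be a function from $[0,\infty)$ to a Hilbert space, extended by zero to negative times. Assume that on bounded intervals it is piecewise Hölder with an exponent $\gamma'>a_+$. Its **fractional derivative of order $a$** is $\mathcal Df=f$ if $a=0$, and otherwise
$$\mathcal Df(t)=\begin{cases}\dfrac1{\Gamma(-a)}\displaystyle\int_0^\infty f(t-r)\,r^{-1-a}\,dr,&a<0,\\[3mm]\dfrac a{\Gamma(1-a)}\displaystyle\int_0^\infty\big(f(t)-f(t-r)\big)\,r^{-1-a}\,dr,&a>0.\end{cases}$$

The value $\mathcal Df(t)$ depends only on $f$ up to time $t$, and $\mathcal D1(t)=t^{-a}/\Gamma(1-a)$. If $f$ vanishes before an interval $J$ of length two, the definition and $a<1/2$ give
$$\|\mathcal Df\|_{L^2(J)}\le C\|f\|_{C^{\gamma'}(J)}.\tag{2.2}$$

**Proposition 2.4** ([18]). *For $f$ as above,*
$$\int_0^t\mathcal Df=\mathcal D\Big(\int_0^\cdot f\Big)(t)=\int_0^t\frac{(t-r)^{-a}}{\Gamma(1-a)}f(r)\,dr,\qquad \int_0^tf=\int_0^t\frac{(t-r)^a}{\Gamma(1+a)}\mathcal Df(r)\,dr.\tag{2.3}$$
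*If $f$ is real and compactly supported, then $\|\mathcal Df\|^2_{L^2(\mathbb R)}=\frac1{2\pi}\int|\hat f(\omega)|^2|\omega|^{2a}d\omega$. This is a positive constant times*
$$\iint_{\mathbb R^2}\frac{f(t)f(u)}{|t-u|^{2H}}\,dt\,du\quad(H<\tfrac12),\qquad\iint_{\mathbb R^2}\frac{(f(t)-f(u))^2}{|t-u|^{2H}}\,dt\,du\quad(H>\tfrac12).\tag{2.4}$$

By (2.3), adding $\int_0^\cdot\mathcal Df$ to $W$ adds $\int_0^\cdot f$ to $B$. The cost of such a shift is measured by the following standard result.

**Proposition 2.5.** *Let $v$ be progressively measurable, supported in $[t_1,t_2]\subset[0,\infty)$, and almost surely square integrable. Put $W^v=W+\int v$. Conditionally on $\mathcal F_{t_1}$:*

1. *$\mathbb E\big[F(W^v)\exp(-\int v\cdot dW-\frac12\int|v|^2)\big]\le\mathbb E F(W)$ for every measurable $F\ge0$;*
2. *the relative entropy of the law of $W^v$ with respect to that of $W$ is at most $\frac12\mathbb E\int|v|^2$.*

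The first assertion follows from Girsanov's theorem by stopping when $\int|v|^2$ reaches a level that tends to infinity. The second is [16, Proposition 1].

### 2.1 Estimators for $b(x)$

For the upper bound we assume that
$$\beta>d/2+\kappa_+.\tag{2.5}$$
Since $\kappa<1/2$, this is automatic when $d=1$. Fix $\theta\in(\kappa_+,1)$ such that $s=d/2+\theta<\beta$. Then fix $\gamma\in(0,H)$ such that $\gamma\theta>a_+$ and $1+\gamma>2H$.

Let $\mathbb G$ be the Hilbert space of real functions on $\mathbb R^d$ with the weighted Sobolev norm
$$\|g\|=\|(1+|\cdot|^2)^{-d}g\|_{H^s(\mathbb R^d)}.$$
Summing the local embeddings $C^\beta\subset H^s$ over unit cubes shows that the coordinates of $b$ are bounded in $\mathbb G$, uniformly over $\mathcal B_{\rm dis}$. Inner products with $b$ are understood coordinatewise. By the embedding $H^s\subset C^\theta$, there are $e_z\in\mathbb G$ with $\langle e_z,g\rangle=g(z)$ and
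$$\|e_z\|\le C(1+|z|)^{2d},\qquad\|e_z-e_{z'}\|\le C(1+|z|+|z'|)^{2d}|z-z'|^\theta.\tag{2.6}$$

Choose $K\in C_c^\infty(\mathbb R^d)$ with integral one and vanishing moments of orders $1,\dots,l$. For $h\in(0,1]$, put
$$K_h(z)=h^{-d}K\Big(\frac{z-x}h\Big),\qquad\mu_h=\int K_h(z)e_z\,dz,\qquad V_h=h^{2\kappa-d}.$$
Then $\|\mu_h\|\le C$, $V_h\ge1$, and $|\langle\mu_h,b\rangle-b(x)|\le Ch^\beta$.

Let $n=\lfloor T/2\rfloor$. Set $\hat\pi=n^{-1}\int_0^ne_{X_t}dt$ if $H<1/2$, and $\hat\pi=0$ otherwise. For $t\in[n,2n]$, define
$$Z_t=\mathcal DX(t),\qquad\Phi_t=\mathcal D(e_X-\hat\pi)(t),\qquad w_t=\Big(1+\int_{\lfloor t\rfloor}^t\|\Phi_r\|^2dr\Big)^{-2}.$$
These weights satisfy, for every integer $j\in[n,2n)$,
$$w\le1,\qquad\int_j^{j+1}w_t\|\Phi_t\|^2dt\le1.\tag{2.7}$$
Let $R$ solve the linear differential equation in $\mathbb G$
$$\dot R_t=\mu_h-e_{X_t}-\psi_t\Phi_t,\qquad\psi_t=w_t\langle\Phi_t,R_t\rangle,\qquad R_n=0.\tag{2.8}$$
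Our estimator is
$$\hat b_h(x)=\frac1n\int_n^{2n}\psi_t\,dZ_t.\tag{2.9}$$
We show in Section 6 that $Z$ is a semimartingale on $[n,2n]$. Since $\psi$ is adapted and càdlàg, the Itô integral has a version that is a function of the observed path alone [14].

The process $R$ records the difference between the linear functional of $b$ that we wish to measure and the one measured so far. The feedback in (2.8) keeps that difference small.

## 3 Main results

Throughout this section $H\in(0,1)$ and $d\geq1$ are arbitrary, $T$ is sufficiently large, and
$$r_T=T^{-\beta/(2\beta+d-2\kappa)}=T^{-\beta/(2\beta+d-2+1/H)}.$$

### 3.1 A lower bound for all estimators

**Theorem 3.1.** *For every $\beta\ge1$,*
$$\inf_{\tilde b}\ \sup_{b\in\mathcal B_{\rm con}}\mathbb E|\tilde b-b(x)|^2\ge c\,\big(r_T^2+T^{2H-2}\big),$$
*where the infimum is over all measurable functions of $(X_t)_{t\le T}$. For fixed $x'\ne x$, the minimax mean squared error for $b(x)-b(x')$ is at least $c\,r_T^2$.*

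### 3.2 Optimality with an appropriate bandwidth

**Theorem 3.2.** *Assume (2.5). For every $h\in(0,1]$,*
$$\sup_{b\in\mathcal B}\mathbb E|\hat b_h(x)-b(x)|^2\le C\Big(h^{2\beta}+\frac{h^{2\kappa-d}}T+T^{2H-2}\Big).$$
*For $\hat b_h(x)-\hat b_h(x')$ as an estimator of $b(x)-b(x')$, the same bound holds without the last term. In particular, the choice $h=T^{-1/(2\beta+d-2\kappa)}$ attains both lower bounds of Theorem 3.1 up to constants.*

The term $T^{H-1}$ is negligible compared with $r_T$ when $H\le1/2$, and it dominates when $H$ is close to one. For example, for Lipschitz drifts on the line, the minimax rate is $T^{-H/(1+H)}$ if $H\le(\sqrt5-1)/2$ and $T^{-(1-H)}$ otherwise. For every $H>1/2$, differences of the drift are estimated faster than in the Brownian model.

### 3.3 Auxiliary tools: a lower bound on the conditional information

The main step is to compare a local average of a function $g$ with the energy of $\langle\Phi,g\rangle$ in a time window of fixed length.

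**Lemma 3.3.** *Assume (2.5). There is an integer $m$, independent of $b\in\mathcal B$, $h$ and $T$, with the following property. For every integer $k\in[n,2n-m]$ there is an $\mathcal F_k$-measurable variable $\Gamma_k\geq0$ with $\mathbb E\Gamma_k^2\le C$ such that, for every $\mathcal F_k$-measurable $g\in\mathbb G$,*
$$\Big(\mathbb E_k\Big|\int_{k+m-1}^{k+m}\langle\mu_h-e_{X_t},g\rangle\,dt\Big|\Big)^2\le\Gamma_kV_h\,\mathbb E_k\int_k^{k+m}w_t\langle\Phi_t,g\rangle^2dt.$$

The norm of $g$ does not appear on the right. This is what allows us to estimate $b(x)$ without first estimating $b$ in regions that the process rarely visits. We also need the following bounds, proved in Appendix A.

**Lemma 3.4.** *For $b\in\mathcal B_{\rm dis}$ and $t\ge0$,*
$$|X_t|\le\frac L\lambda+e^{-\lambda t}|B_t|+L\int_0^te^{-\lambda(t-r)}|B_t-B_r|\,dr.\tag{3.1}$$
*Consequently $\|X_t\|_{L^p}\le C\sqrt p$ and $\|X_t-X_u\|_{L^p}\le C_p|t-u|^H$ for all $p\ge2$. If $b\in\mathcal B$ and (2.5) holds, then also*
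$$\sup_{t\in[n,2n]}\mathbb E\|\Phi_t\|^p\le C_p.\tag{3.2}$$

## 4 Proof of Lemma 3.3

Let $m\ge8$. It will be chosen at the end of the section, and until then no constant depends on it. Put
$$t_0=k+m-2,\qquad J=[t_0,t_0+2],\qquad I=[t_0+1,t_0+2],\qquad\zeta=\|X\|_{C^\gamma(J)},$$
and
$$D=\int K_hg-\int_Ig(X_t)\,dt,\qquad Q=\int_k^{k+m}w_t\langle\Phi_t,g\rangle^2dt,\qquad U=\Big(1+\int_k^{k+m}\|\Phi_t\|^2dt\Big)^2.$$
Thus $1/w\le U$ on $[k,k+m]$, and we must prove $(\mathbb E_k|D|)^2\le\Gamma_kV_h\mathbb E_kQ$.

We measure the influence of $\mathcal F_k$ on the interval $J$ by $A=1+A_0$, where
$$A_0=e^{-\lambda t_0}|B^{(k)}_{t_0}|+\int_0^{t_0}e^{-\lambda(t_0-r)}|B^{(k)}_{t_0}-B^{(k)}_r|\,dr+\sup_J|\dot B^{(k)}|.$$
Gronwall's inequality gives $\zeta\le C(1+|X_{t_0}|+\|B-B_{t_0}\|_{C^\gamma(J)})$. Insert (3.1) and write $B=B^{(k)}+(B-B^{(k)})$. The second summand is independent of $\mathcal F_k$, and by Jensen's inequality the moments of any seminorm of it are at most those of the same seminorm of $B$. It follows that
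$$\mathbb E_k\zeta^p\le C_pA^p,\qquad\mathbb E_k|X_t-X_u|\le CA|t-u|^H\quad(t,u\in J),\tag{4.1}$$
where the second bound uses $|X_t-X_u|\le L(1+\zeta)|t-u|+|B_t-B_u|$.

Moreover $\mathbb EA_0\le Cm^{H-1}$. Indeed, (2.1) applies at times after $t_0-m/2$, and earlier times contribute an amount exponentially small in $m$. Since $A_0$ is a seminorm of a centred Gaussian process, Fernique's inequality gives $\mathbb E\exp(c\,m^{2-2H}A_0^2)\le2$. Therefore, for each fixed $q>0$,
$$\mathbb Ee^{qA^2}\le2e^{2q}\quad\text{for all sufficiently large }m.\tag{4.2}$$

### 4.1 Duality with the Wiener integral

For a deterministic real function $\varphi$, let $\|\varphi\|_{\mathcal H}^2$ be the variance of the Wiener integral of $\varphi$ against one coordinate of $B$. Define a linear map on step functions by
$$\mathcal I\mathbf 1_{[u,t)}=\frac{(t-\cdot)_+^a-(u-\cdot)_+^a}{\Gamma(1+a)}.$$
For step functions supported in $[0,\infty)$, Definition 2.1 and (2.3) give
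$$\|\varphi\|_{\mathcal H}=\|\mathcal I\varphi\|_{L^2(\mathbb R)},\qquad\int\varphi f=\int\mathcal I\varphi\cdot\mathcal Df.\tag{4.3}$$
If $\varphi$ is supported in $I$, then $\mathcal I\varphi$ vanishes after $J$. If $f$ vanishes before $J$, then so does $\mathcal Df$. For such $\varphi$ and $f$ we obtain the form of the duality of [1] that we need:
$$\Big|\int_I\varphi f\Big|\le\|\varphi\|_{\mathcal H}\,\|\mathcal Df\|_{L^2(J)}.\tag{4.4}$$
This is a deterministic inequality. For $H>1/2$ it extends by uniform approximation to functions $\varphi$ that are continuous on $I$.

Let $\chi$ be a translate of a fixed smooth function, equal to zero before $t_0$ and to one on $I$. For $y\in\mathbb R^d$ put $X^y=X+y\chi$. Let $\Phi^y,w^y,Q^y$ be the quantities $\Phi,w,Q$ computed from $X^y$, with the same $g$ and $\hat\pi$. The function $g(X^y)-g(X)$ vanishes before $J$, and its image under $\mathcal D$ is $\langle\Phi^y-\Phi,g\rangle$.

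For a constant $C_0\geq1$, define
$$N^2=\int_{|y|\le C_0A}\int_J\langle\Phi^y_t-\Phi_t,g\rangle^2\,dt\,dy.$$
If $\varphi(t,y)$ vanishes for $|y|>C_0A$, then (4.4) and the Cauchy–Schwarz inequality in $y$ give
$$\Big|\int\!\!\int_I\varphi(t,y)\big[g(X_t+y)-g(X_t)\big]dt\,dy\Big|\le\Big(\int\|\varphi(\cdot,y)\|_{\mathcal H}^2dy\Big)^{1/2}N.\tag{4.5}$$
We claim that, for $C_0$ large enough, there is an event $\mathcal A_1$ such that
$$\mathbb P_k(\mathcal A_1)\ge\tfrac34,\qquad D^2\le CA^CV_hN^2\quad\text{on }\mathcal A_1.\tag{4.6}$$
The choice of $\varphi$ depends on the sign of $a$.

### 4.2 Case $H>1/2$

Take $\varphi(t,y)=K_h(X_t+y)$ for $t\in I$. Integrating first in $y$ shows that the double integral in (4.5) equals $D$. Also, $\varphi$ vanishes for $|y|>C+\zeta$.

In this range $\|\varphi\|_{\mathcal H}^2=c\iint\varphi(t)\varphi(u)|t-u|^{2H-2}dt\,du$. By Plancherel's theorem,
$$\Xi:=\int\|\varphi(\cdot,y)\|_{\mathcal H}^2dy=c\int|\hat K(h\xi)|^2\iint_{I^2}|t-u|^{2H-2}e^{i\xi\cdot(X_t-X_u)}\,dt\,du\,d\xi.$$

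Let $u<t$ belong to $I$ and let $0<\tau\le t-u$. Freezing the drift at time $t-\tau$ writes $X_t-X_u$ as the sum of an $\mathcal F_{t-\tau}$-measurable variable, the independent Gaussian variable $B_t-B_t^{(t-\tau)}$, and an error at most $L\zeta\tau^{1+\gamma}$. Hence
$$|\mathbb E_ke^{i\xi\cdot(X_t-X_u)}|\le e^{-c|\xi|^2\tau^{2H}}+CA|\xi|\tau^{1+\gamma}.$$
For $|\xi|\ge1$, choose $\tau=\min\{t-u,|\xi|^{-2/(1+\gamma)}\}$. Since $1+\gamma>2H$, the right side is at most
$$e^{-c|\xi|^2|t-u|^{2H}}+CA|\xi|^{-1}.$$
Its integral against $|t-u|^{2H-2}$ over $I^2$ is at most $CA|\xi|^{-2\kappa}$, because $(2H-1)/H=2\kappa<1$. Since also $2\kappa<d$,
$$\mathbb E_k\Xi\le CA\int|\hat K(h\xi)|^2(1+|\xi|)^{-2\kappa}d\xi\le CAV_h.$$
By Markov's inequality and (4.1), the event $\mathcal A_1=\{\zeta\le CA,\ \Xi\le CAV_h\}$ has conditional probability at least $3/4$ for $C$ large. Now (4.5) gives (4.6).

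### 4.3 Case $H\le1/2$

The previous test function is too rough when $H$ is small, so we subsample the path. Let $P$ be the covariance matrix of the increments of one coordinate of $B$ on a grid of mesh $\delta$. The off-diagonal correlations are nonpositive, and in each row their absolute values sum to at most one. Thus $\|P\|_2\le C\delta^{2H}$. A step function on this grid with vector of values $u$ therefore satisfies
$$\|\varphi\|_{\mathcal H}^2=u^TPu\le C\delta^{2H}|u|^2.\tag{4.7}$$

Choose a power of two $\delta_0$ with $\delta_0\le h^{1/H}<2\delta_0$, and put $\delta_j=2^{-j}\delta_0$. Let $[t]_j$ be the last point of $\delta_j\mathbb Z$ not exceeding $t$. Let $\nu_j$ be the image of Lebesgue measure on $I$ under $t\mapsto X_t-X_{[t]_j}$. Subsampling blurs the kernel by $\nu_j$, and we correct this on the next grid. Define
$$F_0=K_h,\qquad F_{j+1}=F_j-\nu_j*F_j,\qquad\varphi_j(t,y)=F_j(X_{[t]_j}+y)\quad(t\in I).$$
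Then $\int F_0=1$ and $\int F_j=0$ for $j\ge1$. A change of variables gives
$$\int\!\!\int_I\varphi_j(t,y)g(X_t+y)\,dt\,dy=\int(\nu_j*F_j)\,g=\int(F_j-F_{j+1})\,g.$$
Consequently, for every $p\geq1$,
$$\sum_{j<p}\int\!\!\int_I\varphi_j(t,y)\big[g(X_t+y)-g(X_t)\big]dt\,dy=D-\int F_pg.\tag{4.8}$$
The measure $\nu_j$ is supported in the ball of radius $\zeta\delta_j^\gamma$. Hence all the functions $F_j$ and $\varphi_j(t,\cdot)$ are supported in the ball of radius $C(1+\zeta)$.

Put $\eta_j=\int|z|\,\nu_j(dz)$. By (4.1), $\mathbb E_k\eta_j\le CAh2^{-Hj}$. So, for $C$ large, the event
$$\mathcal A_1=\Big\{\zeta\le CA,\ \sum_{j\ge0}2^{Hj/2}\eta_j\le CAh\Big\}$$
has conditional probability at least $3/4$. We work on this event. We have
$$|\hat F_j(\xi)|=|\hat K(h\xi)|\prod_{i<j}|1-\hat\nu_i(\xi)|,\qquad|1-\hat\nu_i(\xi)|\le\min\{2,\ CAh|\xi|2^{-Hi/2}\}.$$

Fix an integer $M\ge4/H$. For $j\ge M$, use the second bound on the last $M$ factors and the first bound on the others. Since $\hat K$ is a Schwartz function,
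$$\|F_j\|_{L^2}\le CA^M2^{j(1-MH/2)}h^{-d/2}\le CA^M2^{-j}h^{-d/2}.$$
The final bound also holds for $j<M$, after increasing $C$. In particular, $\int F_pg\to0$.

The interval $I$ contains $\delta_j^{-1}$ cells of the $j$th grid. By (4.7),
$$\Big(\int\|\varphi_j(\cdot,y)\|_{\mathcal H}^2dy\Big)^{1/2}\le C\delta_j^{H-1/2}\|F_j\|_{L^2}\le CA^M2^{-j/2}h^{\kappa-d/2}.$$
Applying (4.5) to each term of (4.8) and summing proves (4.6).

### 4.4 Removing the translation

It remains to bound $N$ in terms of the original path. The path $X^y$ solves (1.1) with $B$ replaced by $B+\int u^y$, where
$$u^y=y\dot\chi+b(X)-b(X^y).$$
Up to time $k+m$, this amounts to replacing $W$ by $W+\int v^y$, with $v^y=\mathbf 1_J\mathcal Du^y$.

Since $b$ is Lipschitz, $\|u^y\|_{C^\gamma(J)}\le C(|y|+\zeta)$ and $\|u^y-u^{y'}\|_\infty\le C|y-y'|$. Interpolation in $C^{\gamma\theta}(J)$ and (2.2) yield
$$\|v^y\|_{L^2}\le C(|y|+\zeta),\qquad\|v^y-v^{y'}\|_{L^2}\le C|y-y'|^{1-\theta}(|y|+|y'|+\zeta)^\theta.$$
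Let $\mathcal M(y)=\int v^y\cdot dW$, so that $\mathcal M(0)=0$. For $|y|,|y'|\le C_0A$, the Burkholder–Davis–Gundy inequality and (4.1) give
$$\mathbb E_k|\mathcal M(y)-\mathcal M(y')|^p\le C_pA^p\,|(y-y')/A|^{p(1-\theta)}.$$
By Kolmogorov's criterion with $p(1-\theta)>d$, a continuous version satisfies $\mathbb E_k\sup_{|y|\le C_0A}|\mathcal M(y)|\le CA$. Hence, for $C$ large,
$$\mathcal A_2=\Big\{\zeta\le CA,\ \sup_{|y|\le C_0A}|\mathcal M(y)|\le CA,\ U\le C\,\mathbb E_kU\Big\}$$
has conditional probability at least $3/4$.

On $\mathcal A_2$, the exponential in Proposition 2.5(1) is at least $e^{-CA^2}$ for all $|y|\le C_0A$. For these $y$,
$$\mathbb E_k[\mathbf 1_{\mathcal A_2}Q^y]\le e^{CA^2}\mathbb E_kQ.$$
On the same event, (2.2) and (2.6) give $\|\Phi^y-\Phi\|_{L^2(J)}\le CA^{2d+1}$, so $1/w^y\le CA^C\mathbb E_kU$ on $J$. Therefore
$$\int_J\langle\Phi^y_t-\Phi_t,g\rangle^2dt\le CA^C\,(\mathbb E_kU)\,(Q^y+Q)\quad\text{on }\mathcal A_2.$$
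Integrate in $y$ and use (4.6). The event $\mathcal A=\mathcal A_1\cap\mathcal A_2$ satisfies $\mathbb P_k(\mathcal A)\ge1/2$ and, for some constant $C_1$,
$$\mathbb E_k[\mathbf 1_{\mathcal A}D^2]\le Ce^{C_1A^2}(\mathbb E_kU)\,V_h\,\mathbb E_kQ.\tag{4.9}$$

To remove the indicator, apply (4.3) with $\varphi=\mathbf 1_I$ and $f=g(X)-\langle\hat\pi,g\rangle$, and split the integral at time $k$. This gives $D=D_0-D_1$, where $D_0$ is $\mathcal F_k$-measurable and
$$D_1=\int_k^{k+m}\mathcal I\mathbf 1_I(t)\,\langle\Phi_t,g\rangle\,dt,\qquad|D_1|\le C\sqrt{UQ}.$$
Since $|D_0|\le2\mathbb E_k[\mathbf 1_{\mathcal A}|D|]+2\mathbb E_k|D_1|$, we obtain
$$\mathbb E_k|D|\le2\big(\mathbb E_k[\mathbf 1_{\mathcal A}D^2]\big)^{1/2}+C\big(\mathbb E_kU\;\mathbb E_kQ\big)^{1/2}.$$
With (4.9), this is the required inequality for $\Gamma_k=Ce^{C_1A^2}\mathbb E_kU$.

Finally, $C_1$ does not depend on $m$, so we may fix $m$ such that (4.2) holds with $q=4C_1$. For this $m$, (3.2) gives $\mathbb EU^4\le C$. The Cauchy–Schwarz inequality yields $\mathbb E\Gamma_k^2\le C$. ∎

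## 5 Proof of Theorem 3.1

Let $b_0(z)=-\lambda_0z$ with $\lambda_0=(\lambda+L)/2$, and let $X$ solve (1.1) with this drift. We compare $b_0$ with $b_1=b_0+f\mathbf e$, where $\mathbf e$ is a unit vector and $f$ is a real function.

The process $X$ also solves the equation with drift $b_1$ and noise $B-\mathbf e\int f(X)$. By Proposition 2.5(2), the laws of the two observed paths satisfy
$$\mathrm{KL}(P_{b_0}\,\|\,P_{b_1})\le\tfrac12\mathbb E\|\mathcal DF\|^2_{L^2(\mathbb R)},\qquad F=\mathbf 1_{[0,T]}f(X).\tag{5.1}$$
If this is at most $1/2$, Pinsker's inequality and the two-point argument show that every estimator of $b(x)$ has mean squared error at least $f(x)^2/16$ under one of the two drifts. For $b(x)-b(x')$ the bound is $(f(x)-f(x'))^2/16$.

First take the constant function $f=\epsilon T^{H-1}$. By scaling, the right side of (5.1) is $C\epsilon^2$. For small $\epsilon$ we have $b_1\in\mathcal B_{\rm con}$, which proves the lower bound $cT^{2H-2}$.

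Next let $h=T^{-1/(2\beta+d-2\kappa)}$ and
$$f(z)=\epsilon h^\beta G\Big(\frac{z-x}h\Big),$$
where $G$ is a real Schwartz function with $G(0)=1$ and $\hat G$ supported in $\{1\le|\xi|\le2\}$. Since $\beta\ge1$, the Lipschitz constant of $f$ and all its norms in Definition 2.2 are at most $C\epsilon$. So $b_1\in\mathcal B_{\rm con}$ for small $\epsilon$. Also $f(x)=\epsilon r_T$ and $f(x')=o(r_T)$. It therefore suffices to prove
$$\mathbb E\|\mathcal DF\|_{L^2(\mathbb R)}^2\le C\epsilon^2\big(1+Th^{2\beta+d-2\kappa}\big)=2C\epsilon^2.\tag{5.2}$$

The process $X$ is centred Gaussian, with independent and identically distributed coordinates. Solving the linear equation gives $X_t-\mathbb E_uX_t=\int_u^t\varrho(t-r)\,dW_r$, where $\varrho(r)\sim r^a/\Gamma(1+a)$ as $r\downarrow0$. Each coordinate of $X_t$ thus has conditional variance at least $c\min\{1,t-u\}^{2H}$ given $\mathcal F_u$. In particular, its variance lies in $[c,C]$ for $t\ge1$.

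*Case $H=1/2$.* The density of $X_t$ is bounded for $t\ge1$. Hence $\mathbb E\int F^2\le\|f\|_\infty^2+CT\|f\|_{L^2}^2$, which gives (5.2).

*Case $H<1/2$.* The support of $\hat G$ implies
$$|\mathbb E_uf(X_t)|\le C\epsilon h^\beta\exp\big(-c\min\{1,t-u\}^{2H}/h^2\big).$$
Furthermore, $\int_0^T\mathbb E|f(X_u)|\,du\le C\epsilon h^\beta(1+Th^d)$. By (2.4),
$$\mathbb E\|\mathcal DF\|_{L^2}^2\le C\epsilon^2h^{2\beta}(1+Th^d)\Big(\int_0^1r^{-2H}e^{-cr^{2H}/h^2}dr+Te^{-c/h^2}\Big).$$
The last bracket is at most $Ch^{(1-2H)/H}=Ch^{-2\kappa}$, and (5.2) follows.

*Case $H>1/2$.* Split $F$ at time one. The part on $[0,1]$ contributes at most $C\epsilon^2$ to the expectation of (2.4), because $f$ and $\nabla f$ are bounded by $C\epsilon$. For $t,u\ge1$ we claim that
$$\mathbb E(f(X_t)-f(X_u))^2\le C\epsilon^2h^{2\beta+d}\min\{1,|t-u|^{2H}/h^2\}.\tag{5.3}$$

When $|t-u|\ge h^{1/H}$, this follows from the bound on the densities. Otherwise let $\Delta=X_t-X_u$ and $Y_v=X_u+v\Delta$ for $v\in[0,1]$. For large $T$, the coordinates of $Y_v$ have variance in $[c,C]$. Gaussian regression gives
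$$\mathbb E[|\Delta|^2\mid Y_v]\le C|t-u|^{2H}(1+|Y_v|^2).$$
The density of $Y_v$ multiplied by $1+|z|^2$ is bounded. Hence $\mathbb E|\nabla f(Y_v)\cdot\Delta|^2\le C|t-u|^{2H}\|\nabla f\|_{L^2}^2$, and integration in $v$ proves (5.3).

For the part of $F$ on $[1,T]$, the region $[1,T]^2$ in (2.4) therefore contributes at most $C\epsilon^2Th^{2\beta+d-2\kappa}$. The remaining region contributes at most
$$C\|f\|_{L^2}^2\int_1^T\big((t-1)^{1-2H}+(T-t)^{1-2H}\big)dt\le C\epsilon^2Th^{2\beta+d}.$$
Since $\kappa>0$, this proves (5.2). ∎

## 6 Proof of Theorem 3.2

We first decompose the whitened observations. Stochastic Fubini gives
$$\int_0^t(B_r-B_r^{(0)})\,dr=\int_0^t\frac{(t-r)^a}{\Gamma(1+a)}W_r\,dr.$$
By (2.3) and the injectivity of fractional integration, $\mathcal D(B-B^{(0)})=W$. Integration by parts gives
$$\mathcal DB^{(0)}(t)=\frac{t^{1-a}}{\Gamma(1-a)}\int_0^1(1-u)^{-a}\dot B^{(0)}_{tu}\,du.$$
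By (2.1), this process is differentiable for $t>0$, and its derivative is a centred Gaussian process with $L^2$ norm at most $Ct^{H-a-1}=Ct^{-1/2}$. Applying $\mathcal D$ to (1.1), we find on $[n,2n]$
$$dZ_t=\langle\Phi_t,b\rangle\,dt+\varepsilon_t\,dt+dW_t,\qquad\varepsilon_t=\frac d{dt}\mathcal DB^{(0)}(t)+\frac{t^{-a}\langle\hat\pi,b\rangle}{\Gamma(1-a)}.\tag{6.1}$$
Here $\langle\hat\pi,b\rangle$ is either zero or $(X_n-B_n)/n$, and $\|t^{-a}\|_{L^2(n,2n)}\le Cn^{1-H}$. Therefore $\Upsilon=\|\varepsilon\|_{L^2(n,2n)}$ is $\mathcal F_n$-measurable and
$$\|\Upsilon\|_{L^p}\le C\sqrt p,\qquad p\ge2.\tag{6.2}$$

Pairing (2.8) with $b$ and using (6.1) gives the exact decomposition
$$\hat b_h(x)-b(x)=\big[\langle\mu_h,b\rangle-b(x)\big]-\frac1n\int_n^{2n}b(X_t)\,dt+\Delta_h,\tag{6.3}$$
where
$$n\Delta_h=\int_n^{2n}\psi_t\,dW_t+\int_n^{2n}\psi_t\varepsilon_t\,dt-\langle R_{2n},b\rangle.$$
The first term of (6.3) is at most $Ch^\beta$. The integral in the second term equals $X_{2n}-X_n-(B_{2n}-B_n)$, so that term has $L^2$ norm at most $Cn^{H-1}$. It does not depend on $x$ and cancels in differences. It remains to show that $\mathbb E|\Delta_h|^2\le CV_h/n$.

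Pairing (2.8) with $R_t$ gives the energy identity
$$\mathcal E_h:=\frac12\|R_{2n}\|^2+\int_n^{2n}w_t\langle\Phi_t,R_t\rangle^2dt=\int_n^{2n}\langle\mu_h-e_{X_t},R_t\rangle\,dt.\tag{6.4}$$
The same calculation shows that $\|R_t\|\le\int_n^t\|\mu_h-e_{X_r}\|dr$. By Lemma 3.4,
$$\|\mathcal E_h\|_{L^p}\le C_pn^2.\tag{6.5}$$
Since $w\le1$, we have $\int\psi^2\le\mathcal E_h$. With $\Lambda=1+\Upsilon^2$, Itô's isometry yields
$$n^2\,\mathbb E|\Delta_h|^2\le C\,\mathbb E[\Lambda\mathcal E_h].\tag{6.6}$$

We bound the right side by freezing $R$ on windows of length $m$. For integers $k\in[n,2n-m]$, put
$$q_k=\int_k^{k+m}w_t\langle\Phi_t,R_t\rangle^2dt,\qquad S_k=\int_k^{k+m}\|\mu_h-e_{X_t}\|\,dt,\qquad Y_k=q_k+S_k^2.$$
By (2.7) and (2.8), for $t\in[k,k+m]$,
$$\|R_t-R_k\|\le S_k+\sqrt{mq_k}\le C\sqrt{Y_k}.$$
Another application of (2.7) gives
$$\int_k^{k+m}w_t\langle\Phi_t,R_k\rangle^2dt\le CY_k.\tag{6.7}$$

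Split the last integral in (6.4) into $[n,n+m-1]$ and the intervals $[k+m-1,k+m]$. Since $R_n=0$,
$$\mathcal E_h\le\sum_k\Big|\int_{k+m-1}^{k+m}\langle\mu_h-e_{X_t},R_k\rangle\,dt\Big|+C\sum_kS_k\sqrt{Y_k}.$$
Multiply by $\Lambda$, which is $\mathcal F_k$-measurable, and take expectations. Lemma 3.3 with $g=R_k$, together with (6.7) and the Cauchy–Schwarz inequality, gives
$$\mathbb E[\Lambda\mathcal E_h]\le C\sum_k\big(V_h\mathbb E[\Lambda\Gamma_k]+\mathbb E[\Lambda S_k^2]\big)^{1/2}\big(\mathbb E[\Lambda Y_k]\big)^{1/2}.$$
The expectations in the first bracket are bounded, $V_h\geq1$, and $\sum_kq_k\le m\mathcal E_h$. Hence
$$\mathbb E[\Lambda\mathcal E_h]\le C(nV_h)^{1/2}\big(\mathbb E[\Lambda\mathcal E_h]+n\big)^{1/2}.$$
The left side is finite by (6.2) and (6.5). It follows that
$$\mathbb E[\Lambda\mathcal E_h]\le CnV_h.\tag{6.8}$$
Together with (6.3) and (6.6), this proves the theorem. ∎

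## 7 Some considerations on the choice of $h$

A continuous record determines $H$, but the optimal bandwidth also depends on $\beta$. The energy $\mathcal E_h$ is observable, so the selection method of Goldenshluger and Lepski [12] removes this dependence at the price of a logarithm.

Suppose that $\beta\in[\beta_-,\beta_+]$, where $\beta_-\geq1$ satisfies (2.5). Construct the estimators with $s<\beta_-$ and a kernel suited to $\beta_+$. Let $h,h'$ range over the powers of two in $[1/n,1]$, and put
$$\mathrm{pen}(h)=C_*\frac{\sqrt{\log n}}n\max_{h'\ge h}\sqrt{1+\mathcal E_{h'}},\qquad\Pi(h)=\max_{h'\le h}\big(|\hat b_h(x)-\hat b_{h'}(x)|-2\,\mathrm{pen}(h')\big)_+.$$
Let $\hat h$ minimize $\Pi+\mathrm{pen}$.

**Proposition 7.1.** *If the constant $C_*$ is large enough, then for every $\beta\in[\beta_-,\beta_+]$,*
$$\sup_{b\in\mathcal B}\mathbb E|\hat b_{\hat h}(x)-b(x)|^2\le C\Big(\frac{\log T}T\Big)^{2\beta/(2\beta+d-2\kappa)}+CT^{2H-2}.$$

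*Proof.* By (6.2) and (6.5), outside an event of probability $Cn^{-3}$ we have $\Upsilon\le C\sqrt{\log n}$ and $\mathcal E_h\le n^3$ for all $h$. Apply the exponential martingale inequality to $\int\psi\,dW$ on each dyadic range of $1+\int\psi^2$ up to $2n^3$. For $C_*$ large, a union bound gives $|\Delta_h|\le\mathrm{pen}(h)$ for all $h$, with probability at least $1-Cn^{-3}$.

On this event (6.3) implies $\Pi(h)\le Ch^\beta$, because its second term does not depend on $h$. The definition of $\hat h$ gives, for every $h$,
$$|\hat b_{\hat h}(x)-\hat b_h(x)|\le\Pi(h\vee\hat h)+2\,\mathrm{pen}(h\wedge\hat h)\le3\big(\Pi(h)+\mathrm{pen}(h)\big).$$
Summing (6.8) over $h'\ge h$ gives $\mathbb E\,\mathrm{pen}(h)^2\le CV_h\log n/n$.

By (6.2), (6.3) and (6.5), each $\hat b_h(x)$ is bounded in $L^4$, so the exceptional event contributes at most $C/n$ to the risk. We conclude from Theorem 3.2 by taking $h$ of order $(\log T/T)^{1/(2\beta+d-2\kappa)}$. ∎

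We have not proved a matching upper bound when $d\ge2$ and $1\leq\beta\le d/2+\kappa_+$, or for noncontractive drifts when $H<1/2$. Contractivity enters the upper bound only through (3.2). We have also not treated discrete observations.

## Appendix A Proof of Lemma 3.4

### A.1 Bounds for $X$

Fix $t$ and put $Y_r=X_r+B_t-B_r$ for $r\le t$. Then $Y_0=B_t$, $Y_t=X_t$ and $\dot Y_r=b(Y_r+B_r-B_t)$. Dissipativity and the Lipschitz bound give, almost everywhere,
$$\frac d{dr}|Y_r|\le L-\lambda|Y_r|+L|B_t-B_r|.$$
Integration proves (3.1). The moment bounds for $X$ follow from (3.1), (1.1) and the Gaussian moments of $B$.

### A.2 Bounds for $\Phi$

For $H=1/2$, (3.2) follows from (2.6). For $H>1/2$ and $t\ge1$, Minkowski's inequality and (2.6) give
$$\|\Phi_t\|_{L^p}\le C_p\int_0^\infty\min\{1,r^{H\theta}\}\,r^{-1-a}dr,$$
which is finite because $H\theta>a>0$.

Now let $H<1/2$ and $b\in\mathcal B_{\rm con}$. We use martingale projections as in [22, 23], and a Girsanov coupling as in [13].

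Put $\pi_r=\mathbb Ee_{X_r}$. The solution started from zero at time $-u$ has, at time $r$, the law of $X_{r+u}$. Contractivity and (2.6) therefore give $\|\pi_{r+u}-\pi_r\|\le Ce^{-\theta\lambda r}$. Thus $\pi_r$ converges exponentially fast to some $\pi\in\mathbb G$.

For $j\in\mathbb Z$, let $\mathcal P_j=\mathbb E_j-\mathbb E_{j-1}$. We claim that
$$\|\mathcal P_je_{X_r}\|_{L^p}\le C_p(1+|r-j|)^{H-3/2},\qquad r\ge1.\tag{A.1}$$
The left side vanishes for $j\ge r+1$ and is always bounded, so assume $r-j\ge3$. Replace the increments of $W$ on $[j-1,j]$ by an independent copy, and call the resulting processes $B^*$ and $X^*$. Then
$$\mathcal P_je_{X_r}=\mathbb E_j[e_{X_r}-e_{X_r^*}].$$

The difference $\Delta=B-B^*$ is smooth after time $j$. Differentiating the kernel in Definition 2.1 shows that
$$\Big\|\sup_{[t,t+1]}|\dot\Delta|\Big\|_{L^p}\le C_p(t-j)^{H-3/2},\qquad t\ge j+1.$$
Contractivity gives $\frac d{dt}|X-X^*|\le-\lambda|X-X^*|+|\dot\Delta|$ for almost every $t\ge\max\{j+1,0\}$. It follows that
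$$\eta:=|X_{r-1}-X^*_{r-1}|+\sup_{[r-1,r]}|\dot\Delta|\quad\text{satisfies}\quad\|\eta\|_{L^p}\le C_p(r-j)^{H-3/2}.$$

Let $\mathcal G$ be generated by $\mathcal F_{r-1}$ and the independent copy, so that $\eta$ is $\mathcal G$-measurable. On $[r-1,r]$, the path
$$t\mapsto X_t+(r-t)(X^*_{r-1}-X_{r-1})$$
starts at $X^*_{r-1}$ and ends at $X_r$. It solves the equation driven by $B^*+\int u$, for an adapted $u$ supported in $[r-1,r]$ with $|u|\le C\eta$. Since $a<0$, also $|\mathcal Du|\le C\eta$ on that interval. By Proposition 2.5(2), the conditional law of $X_r$ given $\mathcal G$ has relative entropy at most $C\eta^2$ with respect to that of $X_r^*$.

Relative entropy bounds the squared Hellinger distance. The Cauchy–Schwarz inequality therefore gives
$$\big\|\mathbb E[e_{X_r}-e_{X_r^*}\mid\mathcal G]\big\|\le C\eta\,\mathbb E\big[\|e_{X_r}\|^2+\|e_{X_r^*}\|^2\mid\mathcal G\big]^{1/2},$$
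and (A.1) follows from Hölder's inequality.

The remote past of $W$ is trivial, so $e_{X_r}-\pi_r=\sum_j\mathcal P_je_{X_r}$. The bound in (A.1) is summable in $j$ because $H<1/2$. Let $\alpha$ be a deterministic, integrable and compactly supported function. Burkholder's inequality in $\mathbb G$, followed by Young's convolution inequality, yields
$$\Big\|\int_0^\infty\alpha(r)(e_{X_r}-\pi)\,dr\Big\|_{L^p}^2\le C_p\sum_{i\ge0}\Big(\int_i^{i+1}|\alpha|\Big)^2.\tag{A.2}$$
Here the contributions of $r\le1$ and of $\pi_r-\pi$ are bounded directly by the right side.

Taking $\alpha(r)=(t-r)^{-1/2-H}\mathbf 1_{r<t}$ in (A.2) bounds $\mathcal D(e_X-\pi)(t)$ in $L^p$, uniformly in $t$. Taking $\alpha=n^{-1}\mathbf 1_{[0,n]}$ gives $\|\hat\pi-\pi\|_{L^p}\le C_pn^{-1/2}$. Finally,
$$\Phi_t=\mathcal D(e_X-\pi)(t)+\frac{t^{1/2-H}}{\Gamma(3/2-H)}(\pi-\hat\pi),$$
which proves (3.2) for $t\in[n,2n]$. ∎
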